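\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hyperfootnotes=false]{hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{theorem}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{Uniform corner-free sets and skew corner-free sets\\ with dense columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We construct corner-free subsets of $(\Z/N\Z)^2$ of density $\exp(-O(\sqrt{\log N}))$ whose non-trivial Fourier coefficients are all $O(N^{-1}\log N)$, which is best possible up to a factor of $N^{o(1)}$. At a fixed density $\alpha$, the construction gives equally uniform sets with only $\alpha^{\Omega(\log(1/\alpha))}N^3$ corners. This answers a question of Beker in a strong form. We also show that if the largest corner-free set has density $\beta$, then there is a highly uniform one of density $\beta^{1+o(1)}$. In the other direction, we use Fourier analysis to prove that a skew corner-free subset of $[n]^2$ has $O(n^{1-c\alpha^4/\log\log n})$ columns containing at least $\alpha n$ points.
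\end{abstract}

\section{Introduction}

Let $G$ be an abelian group. A \emph{corner} in $G^2$ is a triple $(x,y),(x+d,y),(x,y+d)$, and a \emph{skew corner} is a triple $(x,y),(x,y+d),(x+d,y')$. Either configuration is \emph{non-trivial} if $d\neq0$, and a set is \emph{(skew) corner-free} if it contains no non-trivial (skew) corner. The study of corner-free sets goes back to Ajtai and Szemer\'edi \cite{AS}. Skew corners were introduced by Pratt \cite{Pratt} in connection with fast matrix multiplication.

For both configurations, the shape of the extremal function is now known. Improving on Pohoata and Zakharov \cite{PZ}, Beker \cite{Beker} adapted Behrend's construction \cite{Behrend} to obtain skew corner-free subsets of $[n]^2$ of density $\exp(-O(\sqrt{\log n}))$. Upper bounds of the form $\exp(-(\log n)^{\Omega(1)})$ were then proved for skew corners by Mili\'cevi\'c \cite{Mil} and by Jaber, Lovett and Ostuni \cite{JLO}, and for corners by Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS}. All three papers build on the work of Kelley and Meka \cite{KM}, and the first two answer the first of the two questions posed in \cite{Beker}.

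The second question concerns the role of Fourier analysis. Call a set \emph{$\eta$-uniform} if every non-trivial Fourier coefficient of its indicator function has modulus at most $\eta$. Beker showed that a uniform set has essentially at least as many skew corners as a random set of the same density. The usual example against such an approach to corners (see \cite{Green,Shkredov}) is a uniform set with too \emph{many} corners, which would not obstruct a density increment argument. He therefore asked \cite[Question 4.2]{Beker} whether an $o(1)$-uniform subset of $(\Z/N\Z)^2$ of density $\alpha+o(1)$ can have at most $(\alpha^3-\delta)N^3$ corners, for some fixed $\alpha,\delta>0$. We show that no degree of uniformity forces even a polynomial proportion of corners.

\begin{theorem}\label{flat}
There are absolute constants $c,C>0$ with the following property. Let $M$ be an odd integer with $C\leq M\leq N$ and put $\alpha=M^{-2}$. Then there is a set $A\subseteq(\Z/N\Z)^2$ such that
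\begin{enumerate}[(i)]
\item $A$ has density $\alpha+O(N^{-1}\log N)$ and is $O(N^{-1}\log N)$-uniform;
\item $A$ contains at most $2\alpha^{c\log(1/\alpha)}N^3$ non-trivial corners;
\item if $M\geq\exp(C\sqrt{\log N})$, then $A$ is corner-free.
\end{enumerate}
\end{theorem}

By Parseval's identity, a set of density $\alpha$ always has a non-trivial Fourier coefficient of modulus at least $\sqrt{\alpha(1-\alpha)}/N$. Thus (i) is optimal up to a factor of $O(\log N)$ when $\alpha$ is fixed, and up to $N^{o(1)}$ when $\alpha=\exp(-O(\sqrt{\log N}))$. The sets we construct are also Gowers uniform of every order. They can even be made to pass any prescribed family of $\exp(o(N))$ bounded correlation tests, whereas the $4^N$ tests given by rectangles do force corners.

If we settle for uniformity at the level of an arbitrary power of the density, then there is essentially no loss in density at all.

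\begin{theorem}\label{noloss}
Let $\beta=\beta(N)$ be the largest density of a corner-free subset of $(\Z/N\Z)^2$. For every fixed $K\geq1$ and all large $N$, there is a corner-free subset of $(\Z/N\Z)^2$ of density $\alpha=\beta^{1+o(1)}$ which is $\alpha^K$-uniform.
\end{theorem}

The proofs, given in Section 2, combine two known ideas. The first is to label rows, columns and diagonals at random. This was done by Mandache \cite{Mandache} and by Fox, Sah, Sawhney, Stoner and Zhao \cite{FSSSZ} in their work on popular differences for corners. The bare existence statement in Beker's question could be extracted from those constructions, but labels alone cannot give fewer than $(\alpha^4-o(1))N^3$ corners \cite{Mandache}. The second idea is to build a uniform set out of the classes of a colouring, as Deng, Tidor and Zhao \cite{DTZ} did for four-term progressions, following a question studied by Gowers \cite{Gowers}. We join the two by letting the labels select a colour through a configuration of Ruzsa--Szemer\'edi type \cite{RS}.

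For skew corners, by contrast, Fourier analysis has more to give. Pohoata and Zakharov \cite{PZ} conjectured a power saving for skew corner-free sets, which Beker's construction refutes. The columns in that construction are sparse. We show that for dense columns a power saving holds up to a factor of $\log\log$ in the exponent. Write $A_x=\{y\mid(x,y)\in A\}$.

\begin{theorem}\label{columns}
There is an absolute constant $c>0$ with the following property. Let $G$ be an abelian group of order $N\geq16$, let $A\subseteq G^2$ be skew corner-free and let $\alpha\in(0,1]$. Then
$$|\{x\in G\mid |A_x|\geq\alpha N\}|\leq 2N^{1-c\alpha^4/\log\log N}.$$
\end{theorem}

A skew corner-free subset of $[n]^2$ remains so in $(\Z/2n\Z)^2$, so this gives the bound stated in the abstract. For fixed $\alpha$, the theorems of \cite{JLO,Mil} give only $n\exp(-(\log n)^{\Omega(1)})$. We prove Theorem \ref{columns} in Section 3.

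These results fall short of the main open problem in the area, which is to decide whether Behrend's exponent $\frac12$ is sharp for corners or skew corners. In particular, we do not improve the bounds for unrestricted sets. Some remaining questions are discussed in Section 4.

\bigskip

\noindent\textbf{Notation and normalisations.} We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$ for a constant $C$, which is absolute unless a subscript indicates otherwise. Logarithms are natural and $e(\theta)=e^{2\pi i\theta}$. For functions on a finite abelian group $H$, we put $\langle f,g\rangle=\E_{v\in H}f(v)\overline{g(v)}$ and $\widehat f(\gamma)=\langle f,\gamma\rangle$. The Gowers norms of a real-valued function $f$ are defined by
$$\lVert f\rVert_{U^s}^{2^s}=\E_{v,h_1,\ldots,h_s\in H}\prod_{\omega\in\{0,1\}^s}f(v+\omega\cdot h).$$
A subset of an abelian group is \emph{progression-free} if every solution of $a+c=2b$ in it has $a=b=c$. We use Hoeffding's inequality in the following form: if $X_i$ are independent complex random variables of mean zero with $|X_i|\leq a_i$, then
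\begin{equation}\label{hoeffding}
\mathbb{P}\Bigl(\Bigl|\sum_iX_i\Bigr|>t\Bigl(\sum_ia_i^2\Bigr)^{1/2}\Bigr)\leq4e^{-t^2/4}.
\end{equation}

\section{Proofs of Theorems \ref{flat} and \ref{noloss}}

We begin with the main construction, which turns a colouring into a uniform set whose corners are all monochromatic. It costs nothing to work in any dimension $k\geq2$. We write points of $G^k$ as $(x,y,z)$ with $x,y\in G$ and $z\in G^{k-2}$.

\begin{proposition}\label{construction}
Let $G$ be an abelian group of order $N$, let $k\geq2$, and let $M$ be odd with $3\leq M\leq N$. Let $T\subseteq\Z/M\Z$ be progression-free and let $\tau\colon G^2\to T$ be any map. Let $\mathcal F$ be a non-empty finite family of functions $G^k\to\mathbb C$ bounded by $1$. Then there is a set $A\subseteq G^k$ such that, writing $f=1_A-M^{-2}$, the following hold:
\begin{enumerate}[(i)]
\item if $(x,y,z),(x+d,y,z),(x,y+d,z)\in A$, then $\tau(x,y)=\tau(x+d,y)=\tau(x,y+d)$;
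\item $\lVert\widehat f\rVert_\infty\ll_kN^{-k/2}\log N$;
\item $\lVert f\rVert_{U^s}\leq16N^{-2^{-s}}$ for every $s\geq1$;
\item $|\langle f,g\rangle|\ll(N^{1-k}\log(2|\mathcal F|))^{1/2}$ for every $g\in\mathcal F$.
\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} Choose functions $\varphi,\psi,\chi\colon G\times G^{k-2}\to\Z/M\Z$ with all values independent and uniform. We call these values \emph{labels}. Let $A$ consist of all $(x,y,z)$ such that
\begin{equation}\label{definition}
\varphi(x,z)-\psi(y,z)=\tau(x,y)\quad\text{and}\quad\varphi(x,z)+\psi(y,z)=\chi(x+y,z).
\end{equation}
Given $\psi$, these equations prescribe one value of $\varphi$ and one value of $\chi$. Hence each point lies in $A$ with probability exactly $M^{-2}$.

Property (i) holds for every choice of labels. The points $(x+d,y,z)$ and $(x,y+d,z)$ involve the same value of $\chi$, so the second equation in (\ref{definition}) gives
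$$\varphi(x+d,z)+\psi(y,z)=\varphi(x,z)+\psi(y+d,z).$$
By the first equation, this says that $\tau(x+d,y)+\tau(x,y+d)=2\tau(x,y)$. As $T$ is progression-free, the three values coincide.

We turn to (ii). Detecting (\ref{definition}) with characters, we have $f=M^{-2}\sum_{(u,w)\neq(0,0)}F_{u,w}$, where $u,w$ range over $\Z/M\Z$ and
$$F_{u,w}(x,y,z)=e\Bigl(\frac{(w+u)\varphi(x,z)+(w-u)\psi(y,z)-w\chi(x+y,z)-u\tau(x,y)}{M}\Bigr).$$
Since $M$ is odd and $(u,w)\neq(0,0)$, at least two of the coefficients $w+u$, $w-u$, $w$ are non-zero. Select two of the three label functions with non-zero coefficients and condition on the third. Any two of $x$, $y$, $x+y$ determine $(x,y)$. Thus, for every character $\gamma$ of $G^k$, we can write
$$N^k\widehat{F_{u,w}}(\gamma)=\sum_{p\in G,\ z\in G^{k-2}}\xi_{p,z}\sum_{q\in G}b_{p,q,z}\zeta_{q,z},$$
where the $b_{p,q,z}$ are constants of modulus $1$, and the $\xi_{p,z}$ and $\zeta_{q,z}$ are independent random variables of modulus $1$ and mean zero. Put $t^2=4(2k+10)\log N$. By (\ref{hoeffding}), each inner sum has modulus at most $tN^{1/2}$, except with probability $4N^{-2k-10}$. Fix values of the $\zeta_{q,z}$ for which all these bounds hold. A second application of (\ref{hoeffding}) bounds the whole sum by
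$$t\,(N^{k-1}\cdot t^2N)^{1/2}=t^2N^{k/2},$$
again except with probability $4N^{-2k-10}$. Over all $\gamma,u,w$ there are at most $N^k\cdot N^2\cdot2N^{k-1}$ exceptional events. So with probability at least $1-8N^{-9}$ we have $\lVert\widehat{F_{u,w}}\rVert_\infty\leq t^2N^{-k/2}$ for all $(u,w)\neq(0,0)$, which implies (ii).

For (iii), choose $h_1,\ldots,h_s\in G^k$ at random. For $\omega\neq0$ the element $\omega\cdot h$ is uniform on $G^k$. Hence, except with probability $3\cdot2^s/N$, for every $\omega\neq0$ the first coordinate of $\omega\cdot h$, its second coordinate and their sum are all non-zero. In that case the three labels determining $f(v)$ play no part in any $f(v+\omega\cdot h)$ with $\omega\neq0$. The product of the $f(v+\omega\cdot h)$ over all $\omega$ then has mean zero. As $|f|\leq1$, the expectation of $\lVert f\rVert_{U^s}^{2^s}$ is at most $3\cdot2^s/N$. By Markov's inequality, the probability that $\lVert f\rVert_{U^s}^{2^s}>4^{s+3}/N$ for some $s\geq1$ is at most $\sum_{s\geq1}3\cdot2^s4^{-s-3}=\frac3{64}$. Since $(s+3)2^{-s}\leq2$, outside this event (iii) holds.

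Finally, $\langle f,g\rangle$ is a function of $3N^{k-1}$ independent labels and has mean zero. Changing one label affects at most $N$ points, so it changes $\langle f,g\rangle$ by at most $N^{1-k}$. By the bounded differences inequality \cite{McD}, the real and imaginary parts of $\langle f,g\rangle$ each exceed $\lambda$ in absolute value with probability at most $2\exp(-\frac23\lambda^2N^{k-1})$. Taking $\lambda^2=\frac32N^{1-k}\log(32|\mathcal F|)$, we see that (iv) holds with probability at least $\frac78$. The three failure probabilities sum to less than $1$, so a suitable choice of labels exists. $\qed$

\medskip

\noindent\textbf{Remark.} It would be simpler to require $\varphi(x,z)=\psi(y,z)=\tau(x,y)$, which also gives (i). However, the Fourier expansion would then have terms involving a single label function. For $k=2$, such terms contribute about $N^{-1/2}$ to some coefficients when $\tau$ is structured. The point of (\ref{definition}) is that every term involves at least two label functions.

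\medskip

The colourings we feed into Proposition \ref{construction} come from Behrend's theorem \cite{Behrend}, which states that $[m]$ has a progression-free subset of size $m\exp(-O(\sqrt{\log2m}))$.

\begin{lemma}\label{behrend}
There is an absolute constant $C_1$ such that, for every $m\geq1$, the group $\Z/m\Z$ can be partitioned into at most $\exp(C_1\sqrt{\log2m})$ progression-free sets.
\end{lemma}
\noindent\textit{Proof.} Let $S\subseteq[m]$ be Behrend's set. A random translate $S+t$ with $t\in[-m,m]\cap\Z$ contains a given element of $\{0,\ldots,m-1\}$ with probability $|S|/(2m+1)$. Hence $O(m|S|^{-1}\log2m)$ translates cover this interval. Colour each element by the first translate containing it, and also by which of $[0,m/2)$ and $[m/2,m)$ it lies in. If $a,b,c$ have the same colour and $a+c\equiv2b\pmod m$, then $|a+c-2b|<m$. So $a+c=2b$, and therefore $a=b=c$. $\qed$

\medskip

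For $z\in\Z/N\Z$, let $\bar z$ be its representative in $[0,N)$. Given $m\leq N$, let $\pi_m(z)$ be the residue of $\bar z$ modulo $m$.

\begin{lemma}\label{colouring}
There are absolute constants $c_1,M_0>0$ with the following property. Let $M\geq M_0$ and $1\leq m\leq\min(N,\exp(c_1\log^2M))$. Then there are a progression-free set $T\subseteq\Z/M\Z$ and a map $\tau\colon(\Z/N\Z)^2\to T$ such that, whenever $\tau$ is constant on a corner $(x,y),(x+d,y),(x,y+d)$,
\begin{enumerate}[(i)]
\item $\pi_m(x-y)=\pi_m(x-y+d)=\pi_m(x-y-d)$;
\item $d$ is congruent modulo $N$ to an integer multiple of $m$ lying in $(-N/2,N/2)$.
\end{enumerate}
\end{lemma}
\noindent\textit{Proof.} Colour $z\in\Z/N\Z$ by the class of $\pi_m(z)$ in the partition of Lemma \ref{behrend}, and also by which of $[0,N/2)$ and $[N/2,N)$ contains $\bar z$. Suppose that $z-d,z,z+d$ have the same colour, and let $a,b,c$ be their representatives in $[0,N)$. As before, $a+c=2b$. Reducing modulo $m$ gives $a\equiv b\equiv c\pmod m$. Moreover, $d\equiv c-b\pmod N$ and $|c-b|<N/2$. So (i) and (ii) hold if we give $(x,y)$ the colour of $x-y$.

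Take $c_1=1/(32C_1^2)$. For large $M$, the number of colours is at most $2\exp(C_1\sqrt{\log2m})\leq2M^{1/4}\leq M^{1/2}$. By Lemma \ref{behrend} again, $\Z/M\Z$ has a progression-free subset $T$ of size at least $M^{1/2}$ when $M$ is large. It remains to identify the colours with distinct elements of $T$. $\qed$

\medskip

\noindent\textit{Proof of Theorem \ref{flat}.} Put $m=\min(N,\lfloor\exp(c_1\log^2M)\rfloor)$ and apply Proposition \ref{construction} with $k=2$ to the map $\tau$ of Lemma \ref{colouring}. Part (ii) of the proposition gives (i). There are at most $N/m$ non-zero multiples of $m$ in $(-N/2,N/2)$, so $A$ has at most $N^3/m$ non-trivial corners, and it has none if $m=N$. Since $\log^2M=\frac14\log^2(1/\alpha)$, this gives (ii) with $c=c_1/4$. If $C\geq c_1^{-1/2}$, then the hypothesis of (iii) forces $m=N$, which gives (iii). $\qed$

\medskip

To prove Theorem \ref{noloss}, we use the construction only to force the three points of a corner into the same class of $\pi_m$, for a fairly small $m$. Within each class we can then use an independent random translate of an extremal set.

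\medskip

\noindent\textit{Proof of Theorem \ref{noloss}.} Let $G=\Z/N\Z$ and let $S\subseteq G^2$ be corner-free of density $\beta$. We have
$$\exp(-O(\sqrt{\log N}))\leq\beta\leq\exp(-\Omega((\log N)^{1/600})).$$
The lower bound follows from Lemma \ref{behrend}, and the upper bound is Theorem 1.1 of \cite{JLLOS}. Put $m=\lceil\beta^{-2K-4}\log^2N\rceil$. Then $m\leq N$ for large $N$, and $\log m\ll_K\log(1/\beta)$. Let $M$ be the least odd integer with $M\geq M_0$ and $\exp(c_1\log^2M)\geq m$. Then $M=\exp(O(\sqrt{\log m}))=\beta^{-o(1)}$, and in particular $M\leq N$. Let $A'\subseteq G^2$ be the set obtained from Lemma \ref{colouring} and Proposition \ref{construction} with these values of $m$ and $M$.

For $j\in\Z/m\Z$, let $D_j=\{(x,y)\mid\pi_m(x-y)=j\}$. These sets partition $G^2$ and each has density at most $2/m$. Choose $\sigma_j\in G^2$ independently and uniformly at random, and put
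$$A=\bigcup_{j}\bigl(A'\cap D_j\cap(S+\sigma_j)\bigr).$$
By Lemma \ref{colouring}(i), every corner in $A'$ lies within a single $D_j$. So every corner in $A$ lies within a single translate of $S$, and hence $A$ is corner-free.

Now decompose
$$1_A-\beta M^{-2}=\beta(1_{A'}-M^{-2})+\sum_j1_{A'\cap D_j}(1_{S+\sigma_j}-\beta).$$
The Fourier coefficients of the first term are $O(N^{-1}\log N)=o(\beta^{K+2})$. Each Fourier coefficient of the second term is a sum of $m$ independent random variables of mean zero and modulus at most $2/m$. By (\ref{hoeffding}) and a union bound over the $N^2$ characters, we can choose the $\sigma_j$ so that all these coefficients are $O(\sqrt{(\log N)/m})=o(\beta^{K+2})$. Thus $A$ has density $\alpha=\beta M^{-2}+o(\beta^{K+2})=\beta^{1+o(1)}$, and it is $\beta^{K+2}$-uniform for large $N$. Since $\beta^{K+2}\leq\alpha^K$ for large $N$, the proof is complete. $\qed$

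\medskip

The same phenomenon occurs for every genuinely multidimensional pattern.

\begin{corollary}\label{patterns}
Let $P\subseteq\Z^k$ be a finite set not contained in a line. For every sufficiently large prime $N$, there is an $O_k(N^{-k/2}\log N)$-uniform set $A\subseteq(\Z/N\Z)^k$ of density $\exp(-O(\sqrt{\log N}))$ which contains no set of the form $v+dP$ with $d\neq0$.
\end{corollary}
\noindent\textit{Proof.} Choose non-collinear points $p_0,p_1,p_2\in P$. For large $N$, the vectors $p_1-p_0$ and $p_2-p_0$ are linearly independent modulo $N$. So there is an invertible linear map $L$ of $(\Z/N\Z)^k$ sending the first two basis vectors to them. Apply Proposition \ref{construction} to the map $\tau$ of Lemma \ref{colouring}, with $m=N$ and an odd $M=\exp(O(\sqrt{\log N}))$. The image under $L$ of the resulting set has the required properties, since $L$ only permutes the non-trivial Fourier coefficients. $\qed$

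\medskip

\noindent\textbf{Remark.} For $k=2$, Proposition \ref{construction}(iv) shows that no family of $\exp(o(N))$ bounded tests can force a set of fixed density $\alpha$ to have more than $\alpha^{\Omega(\log(1/\alpha))}N^3$ corners. This is sharp, for the reason underlying Shkredov's argument \cite{Shkredov}. Suppose that $A$ has density $\alpha$ and that $|\langle1_A-\alpha,1_{U\times W}\rangle|\leq\eta$ for all $4^N$ choices of $U,W\subseteq G$. Substituting $s=x+y+d$, the number of corners in $A$ divided by $N^3$ equals
$$\E_{s}\E_{x,y}1_A(x,y)1_A(s-y,y)1_A(x,s-x).$$
For fixed $s$, the product of the last two factors is the indicator function of a rectangle. So this expression is at least $\alpha\,\E_s\bigl(\E_x1_A(x,s-x)\bigr)^2-\eta\geq\alpha^3-\eta$.

\section{Proof of Theorem \ref{columns}}

Let $X$ be the set of dense columns. If $x\in X$, then the autocorrelation of $A_x$ vanishes on $X-x$ away from the origin. This autocorrelation has non-negative Fourier transform. We would therefore reach a contradiction if we could find a large set $Y\subseteq X$ containing $x$ whose large Fourier coefficients all have phase close to that of $x$. We build a nested sequence of subsets of $X$, each concentrated on a set where the large spectrum of its predecessor is almost constant. The pigeonhole principle then shows that one of them is good enough. The columns themselves are never localised, so the number of steps depends only on $\alpha$.

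We need some standard facts about Bohr sets, for which we refer to \cite{SS}. For a non-empty set of characters $\Gamma$ and $\rho\in(0,2]$, the \emph{Bohr set} of \emph{rank} $d=|\Gamma|$ and \emph{radius} $\rho$ is
$$B=\operatorname{Bohr}(\Gamma,\rho)=\{t\in G\mid|1-\gamma(t)|\leq\rho\text{ for all }\gamma\in\Gamma\}.$$
We write $B_\lambda=\operatorname{Bohr}(\Gamma,\lambda\rho)$. We call $B$ \emph{regular} if $\bigl||B_{1+\kappa}|/|B|-1\bigr|\leq12d|\kappa|$ whenever $|\kappa|\leq1/(12d)$. One always has $|B|\geq(\rho/2\pi)^dN$, and $B_\lambda$ is regular for some $\lambda\in[\frac12,1]$. For a non-empty set $Y\subseteq G$, let
$$\operatorname{Spec}_\eta(Y)=\{\gamma\in\widehat G\mid|\E_{y\in Y}\gamma(y)|\geq\eta\}.$$
This set is unchanged if $Y$ is translated. We use Sanders's local version of Chang's lemma \cite{Chang}, in the form given in \cite[Proposition 5.3]{SS}.

\begin{lemma}[Chang--Sanders]\label{chang}
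Let $\eta,\nu\in(0,1]$, let $B=\operatorname{Bohr}(\Gamma,\rho)$ be a regular Bohr set of rank $d$, and let $Y\subseteq B$ have relative density $\delta>0$. Then there are a set of characters $\Lambda$ and a radius $\rho'$ with
$$|\Lambda|\ll\eta^{-2}\log(2/\delta)\quad\text{and}\quad\rho'\gg\frac{\rho\nu\eta^2}{d^2\log(2/\delta)}$$
such that $|1-\gamma(t)|\leq\nu$ for all $\gamma\in\operatorname{Spec}_\eta(Y)$ and $t\in\operatorname{Bohr}(\Gamma\cup\Lambda,\rho')$.
\end{lemma}

\begin{proposition}[Nested sets]\label{nested}
Let $N\geq16$, let $(\log N)^{-1/4}\leq\alpha\leq1$, and put $\eta=\alpha/4$ and $R=\lceil4/\alpha\rceil$. Let $X\subseteq G$ have density $\delta>0$. Then there are non-empty sets $X=Y_0\supseteq Y_1\supseteq\ldots\supseteq Y_{R+1}$ such that
\begin{enumerate}[(i)]
\item $|\gamma(y-y')-1|\leq\frac12$ whenever $0\leq j\leq R$, $\gamma\in\operatorname{Spec}_\eta(Y_j)$ and $y,y'\in Y_{j+1}$;
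\item $\log(N/|Y_{R+1}|)\ll\alpha^{-4}\log(2/\delta)\log\log N$.
\end{enumerate}
\end{proposition}
\noindent\textit{Proof.} We construct regular Bohr sets $B^{(j)}$, of rank $d_j$ and radius $\rho_j$, such that $Y_j$ lies in a translate $t_j+B^{(j)}$ and has relative density at least $(1+1/R)^{-j}\delta$ there. For $j\leq R+1$ this density is at least $\delta/4$. To start, let $B^{(0)}=G$, regarded as the Bohr set of radius $2$ defined by the trivial character.

Given $Y_j$, apply Lemma \ref{chang} to $Y_j-t_j$ with $\nu=\frac14$, obtaining $\Lambda$ and $\rho'$. Let $B^{(j+1)}$ be a regular Bohr set defined by the characters of $B^{(j)}$ together with $\Lambda$, whose radius lies between $\frac12\rho''$ and $\rho''$, where
$$\rho''=\min\Bigl(\rho',\frac{\rho_j}{12d_jR}\Bigr).$$
By regularity, $|B^{(j)}+B^{(j+1)}|\leq(1+1/R)|B^{(j)}|$. Now
$$\sum_{t\in G}|Y_j\cap(t+B^{(j+1)})|=|Y_j||B^{(j+1)}|,$$
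and only those $t$ in $t_j+B^{(j)}+B^{(j+1)}$ contribute. So for some $t_{j+1}$, the set $Y_{j+1}=Y_j\cap(t_{j+1}+B^{(j+1)})$ has the required relative density. Any difference of two elements of $Y_{j+1}$ is a difference of two elements of $B^{(j+1)}$, which gives (i).

Each step increases the rank by $O(\alpha^{-2}\log(2/\delta))$, so $d_{R+1}\ll\alpha^{-3}\log(2/\delta)$. Since $\delta\geq1/N$ and $\alpha\geq(\log N)^{-1/4}$, all of $d_j$, $R$, $\eta^{-1}$ and $\log(2/\delta)$ are at most $(\log N)^{O(1)}$. Hence $\rho_{j+1}\geq(\log N)^{-O(1)}\rho_j$, and so $\log(2\pi/\rho_{R+1})\ll\alpha^{-1}\log\log N$. Part (ii) now follows from
$$|Y_{R+1}|\geq\frac\delta4|B^{(R+1)}|\geq\frac\delta4\Bigl(\frac{\rho_{R+1}}{2\pi}\Bigr)^{d_{R+1}}N.\quad\qed$$

\medskip

\noindent\textit{Proof of Theorem \ref{columns}.} Let $X=\{x\mid|A_x|\geq\alpha N\}$ and $\delta=|X|/N$. We may assume that $\delta>0$. We may also assume that $\alpha\geq(\log N)^{-1/4}$, since otherwise the claimed bound exceeds $N$ provided $c\leq\log2$. Take the sets $Y_j$ of Proposition \ref{nested} and fix any $x\in Y_{R+1}$. Define
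$$g(h)=\frac{|A_x\cap(A_x+h)|}{|A_x|}=\sum_{\gamma\in\widehat G}w(\gamma)\gamma(h),\quad\text{where}\quad w(\gamma)=\frac{N}{|A_x|}|\widehat{1_{A_x}}(\gamma)|^2.$$
The weights $w(\gamma)$ are non-negative and sum to $g(0)=1$. The trivial character has weight $|A_x|/N\geq\alpha$. If $y\in X\setminus\{x\}$ and $g(y-x)>0$, then $A_x$ has two elements differing by $y-x$. Together with any point of the column $y$, these form a non-trivial skew corner. Hence $g(y-x)=0$ for all $y\in X\setminus\{x\}$.

Write $\Delta_j=\operatorname{Spec}_\eta(Y_j)$. Since $x\in Y_{j+1}$, Proposition \ref{nested}(i) gives
\begin{equation}\label{aligned}
\operatorname{Re}\E_{y\in Y_{j+1}}\gamma(y-x)\geq\tfrac12\quad\text{for all }\gamma\in\Delta_j\text{ and }0\leq j\leq R.
\end{equation}
In particular, $\Delta_0\subseteq\Delta_1\subseteq\ldots\subseteq\Delta_{R+1}$. So for some $j\leq R$ the set $\Delta_{j+1}\setminus\Delta_j$ has weight at most $1/(R+1)\leq\alpha/4$. For this $j$, consider the identity
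$$\frac1{|Y_{j+1}|}=\E_{y\in Y_{j+1}}g(y-x)=\sum_{\gamma\in\widehat G}w(\gamma)\operatorname{Re}\E_{y\in Y_{j+1}}\gamma(y-x).$$
The trivial character contributes at least $\alpha$. The other characters in $\Delta_j$ contribute non-negatively, by (\ref{aligned}). Those in $\Delta_{j+1}\setminus\Delta_j$ contribute at least $-\alpha/4$ in total, and those outside $\Delta_{j+1}$ at least $-\eta=-\alpha/4$. Therefore $|Y_{R+1}|\leq|Y_{j+1}|\leq2/\alpha$. Comparing this with Proposition \ref{nested}(ii), we obtain
$$\log N\ll\alpha^{-4}\log(2/\delta)\log\log N,$$
which rearranges to the desired bound. $\qed$

\section{Concluding remarks and open problems}

Theorem \ref{flat} achieves essentially optimal uniformity, while Theorem \ref{noloss} achieves essentially optimal density. We do not know whether the two can be had together. If the largest corner-free set has density $\beta$, then $O(\beta^{-1}\log N)$ of its translates cover $(\Z/N\Z)^2$. Applying Proposition \ref{construction} to the resulting colouring, with $T$ taken from Lemma \ref{behrend}, gives an $O(N^{-1}\log N)$-uniform corner-free set of density $\beta^{2+o(1)}$.

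\begin{question}
Is there an $N^{-1+o(1)}$-uniform corner-free subset of $(\Z/N\Z)^2$ of density $\beta^{1+o(1)}$?
\end{question}

Theorem \ref{columns} can be read as a statement about induced matchings. Let $X$ be the set of non-empty columns of $A\subseteq G^2$, and consider the bipartite Cayley graph joining $y$ to $y+x$ for all $y\in G$ and $x\in X$. Then $A$ is skew corner-free precisely when each of the matchings $\{(y,y+x)\mid y\in A_x\}$ is induced. Thus the theorem bounds the degree of an abelian Cayley graph in which every generator supports an induced matching of linear size.

A lower bound follows from the construction of Fischer, Lehman, Newman, Raskhodnikova, Rubinfeld and Samorodnitsky \cite{FLNRRS}, which adapts to this setting as follows. Let $m$ be a large multiple of $6$, put $q=10m$ and $n=q^m$, and identify integers in $[0,n)$ with their vectors of base-$q$ digits. By a random choice, there is a family $X$ of $2^{\Omega(m)}$ vectors in $\{0,1\}^m$, each of weight $m/2$, with pairwise dot products at most $m/3$. For $x\in X$, let $A_x$ consist of those $y\in\{1,\ldots,q-2\}^m$ for which $x\cdot y$ lies in a given block of $m/6$ consecutive residues modulo $m$. The block can be chosen so that $|A_x|\geq n/10$. Suppose that $y,y'\in A_x$ and $y'-y=x'-x$ for some $x'\in X\setminus\{x\}$. No carries can occur, so $x\cdot(y'-y)=x\cdot x'-m/2\in[-m/2,-m/6]$, contradicting the choice of $A_x$. Hence there are skew corner-free sets with $n^{\Omega(1/\log\log n)}$ columns of density at least $\frac1{10}$. This is still far from the upper bound of Theorem \ref{columns}.

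\begin{question}
Fix $\alpha>0$. Is it true that a skew corner-free subset of $[n]^2$ has at most $n^{o(1)}$ columns containing at least $\alpha n$ points?
\end{question}

Even a bound of the form $n^{1-c(\alpha)}$ would be of interest. In our proof, the factor $\log\log N$ comes only from the radii of the Bohr sets in Proposition \ref{nested}.

\end{document}
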